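\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{Approximate Capacity of Fast Fading Interference Channels with Arbitrary Fading Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We assign to a fading link a number called its \emph{level entropy}, which is the entropy of its strength measured in whole bits. For the two-user fast fading interference channel (FF-IC) without instantaneous channel state information at the transmitters (CSIT), we describe the capacity region within $\eta+8.2$ bits for every fading law. Here $\eta$ is the smaller of the level entropies of the two cross links. The best earlier gap of this kind, $c_{JG}+1$, needs a finite logarithmic Jensen's gap $c_{JG}$. Ours is at most $\log(c_{JG}+1.6)+10.7$, is at most $9.2$ for bursty interference, and is always at most $\log\log INR+O(1)$. We then show that multiplying one gain by a random factor of modulus between $1$ and $2$ can move the capacity region by $\Omega(\eta)$ bits. Hence our gap has the optimal order among all descriptions that are insensitive to such factors, and no such description has a universal constant gap. Our converse also determines the capacity region of the binary fading interference channel.
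\end{abstract}

\section{Introduction}

The capacity region of the static two-user Gaussian interference channel (IC) is known within one bit \cite{ETW}. The scheme splits each message \cite{HK,CMG} so that the private part reaches the wrong receiver at the noise level. Under fast fading a transmitter does not know where that level lies. Rate splitting at the average interference strength still works if the fading is concentrated \cite{SKD}. In this paper we treat arbitrary fading laws, and we determine how the gap must grow with their spread.

\subsection{Related work}

Sebastian, Karakus and Diggavi \cite{SKD} proved a gap of $c_{JG}+1$ bits, where $c_{JG}$ is the largest value of $\log\E|g|^2-\E\log|g|^2$ over the four links. This is infinite for bursty links, and they asked for an extension to the bursty IC and to arbitrary laws. The bound of Telatar and Tse \cite{TT} also applies to the FF-IC. It gives a gap $\E\log(1+|g|^2/(1+|g'|^2))$ for the worse cross link $g$, with $g'$ an independent copy. For a bursty link this grows linearly in $\log INR$. A one-bit gap is known when the transmitters know the interference strengths \cite{Farsani}, and exact results are known under stochastically strong interference \cite{Lin}.

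For arbitrary fading, Tse and Yates \cite{TY} obtained a constant gap for the broadcast channel. Zhu and Guo \cite{ZG} obtained a gap of $12.772$ bits for the \emph{one-sided} IC. For two-sided interference, erasure and bursty models were studied in \cite{Vahid,Zhu,Villacres}. Even for the binary fading IC, the bounds of \cite{Vahid,Zhu} do not meet in the moderate interference regime. We know of no earlier result that determines the two-sided region for general fading, even to first order in $\log SNR$.

\subsection{Contribution and outline}

Theorem~\ref{thm:main} gives an explicit region within $\eta+8.2$ bits of capacity for every fading law. It removes the hypothesis of \cite{SKD} and replaces the linear dependence on $c_{JG}$ by a logarithmic one. Theorem~\ref{thm:lower} shows that the capacity region itself can fluctuate by this order when a gain changes by a bounded factor.

Several tools are borrowed. Layering by the I-MMSE relation \cite{GSV} follows \cite{TY,ZG}. The derivative in Lemma~\ref{lem:tangent} is a generalized EXIT function \cite{MMRU}, and its monotonicity is the familiar concavity of a submodular function's multilinear extension along monotone directions \cite{CCPV}. Lemma~\ref{lem:genie} extends \cite[Lemma 2]{Zhu}. Our inputs are Gaussian trees as in \cite{Derrida}, analyzed by the energy method for projections \cite{Kaufman}; fractal inputs for the IC appear in \cite{WSV}. The obstruction behind Theorem~\ref{thm:lower} is an entropy analogue of Besicovitch's projection theorem (see \cite{Tao}). Sensitivity to the gains was previously known for three or more users \cite{EO}.

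Section~\ref{sec:model} gives the model and Section~\ref{sec:entropy} introduces level entropy. Section~\ref{sec:main} proves the capacity approximation, and Section~\ref{sec:lower} proves that its order is optimal.

\section{Model and Notation}\label{sec:model}

Throughout, $k\in\{1,2\}$ and $j=3-k$. At time $i$, receiver $k$ (Rx$k$) observes
\[
Y_k(i)=g_{kk}(i)X_k(i)+g_{jk}(i)X_j(i)+Z_k(i),\qquad Z_k(i)\sim\mathcal{CN}(0,1).
\]
The gain vectors are i.i.d.\ over time and independent of the messages and noises. Each receiver knows its incoming gains, and the transmitters know only their law. Codewords have average power at most $1$, and there is no feedback. We assume only that $\E\log(1+|g|^2)<\infty$ for each link. We write $INR_k=\E|g_{kj}|^2$ and $X=(X_1,X_2)$. Logarithms are to base $2$, and all mutual informations are conditioned on the gains.

Rate regions, including the capacity region $\Cc$, are extended downward to subsets of $\mathbb R^2$. The translate of $\Rc$ by $(\delta,\delta)$ is $\Rc+\delta$. An achievable region $\Rc$ has capacity gap $\delta$ if $\Cc\subseteq\Rc+\delta$.

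Our regions are defined by the following inequalities, for $k=1,2$:
\begin{equation}\label{eq:poly}
\begin{aligned}
R_k&\le\epsilon_k, & R_1+R_2&\le\alpha_k+\beta_j,\\
R_1+R_2&\le\gamma_1+\gamma_2, & 2R_k+R_j&\le\alpha_k+\beta_k+\gamma_j .
\end{aligned}
\end{equation}
In each one, the coefficient of $R_k$ equals the number of terms with index $k$. We use the Han--Kobayashi theorem in the form of \cite{CMG}. Let $(U_1,X_1)$ and $(U_2,X_2)$ be independent with $\E|X_k|^2\le1$, and put $\lambda_k=I(X_j;Y_k|X_k,U_j)$. Then \eqref{eq:poly} is achievable with
\begin{equation}\label{eq:HK}
\begin{aligned}
\alpha_k&=I(X;Y_k)-\lambda_k, &\beta_k&=I(X;Y_k|U_1,U_2)-\lambda_k,\\
\gamma_k&=I(X;Y_k|U_k)-\lambda_k, &\epsilon_k&=I(X;Y_k|U_j)-\lambda_k .
\end{aligned}
\end{equation}
All terms may also be conditioned on a time-sharing variable. A solution with a negative coordinate causes no difficulty, since its other coordinate is at most a single-user capacity.

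\section{A level entropy characterization for fading models}\label{sec:entropy}

\begin{defn}
The \emph{level} of a link with gain $g$ is $\log(1+|g|^2)$. Its \emph{level entropy} is $\eta(g)=H(\lfloor\log(1+|g|^2)\rfloor)$. For an FF-IC we put $\eta=\min\{\eta(g_{12}),\eta(g_{21})\}$.
\end{defn}

\begin{lem}\label{lem:eta}
The level entropy is finite and satisfies the following bounds.
\begin{enumerate}
\item $\eta(g)\le\log(1+\log(1+\E|g|^2))+\log e$.
\item If $\log(1+\E|g|^2)-\E\log(1+|g|^2)\le c$, then $\eta(g)\le\log(c+1.6)+\log 2e$. This holds with $c=c_{JG}$.
\item A mixture of $m$ laws of level entropy at most $\eta_0$ has level entropy at most $\eta_0+\log m$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Let $v$ be the level. A nonnegative integer variable of mean at most $\E v$ has entropy at most $\log(1+\E v)+\log e$. This gives finiteness and, by Jensen's inequality, part 1.

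For part 2 let $b=\log(1+\E|g|^2)$. Since $\E2^{v-b}=1$ and $z^+\le0.531\cdot2^z$, we have $\E|v-b|\le c+1.062$. For an independent $\Theta$ uniform on $[0,1)$, it follows that $\E|\lfloor v\rfloor+\Theta-b|\le c+1.6$. The differential entropy of $\lfloor v\rfloor+\Theta$ is $\eta(g)$, and the Laplace law maximizes it under this constraint. That $c=c_{JG}$ is admissible is \cite[Lemma 2]{SKD}.

Part 3 follows by conditioning on the component.
\end{IEEEproof}

\section{Approximate capacity region of the FF-IC}\label{sec:main}

Let $u_k=\log(1+|g_{kk}|^2)$ and $v_k=\log(1+|g_{jk}|^2)$ be the signal and interference levels at Rx$k$. A \emph{profile} is a nondecreasing $1$-Lipschitz function $A:\mathbb R\to[0,\infty)$ that vanishes on $(-\infty,0]$. An example is $\id(x)=x^+$. For two profiles define
\[
\Psi(A,B;u,v)=\min_{t\ge0}\{t+A(u-t)+B(v-t)\}.
\]
The minimum is attained in $[0,\min(u,v)]$. Let $\Rc(A_1,A_2)$ be the region \eqref{eq:poly} with
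\begin{equation}\label{eq:terms}
\begin{aligned}
\alpha_k&=\E[\max(u_k,v_k)-A_j(v_k)],\\
\beta_k&=\E[\Psi(A_k,A_j;u_k,v_k)-A_j(v_k)],\\
\gamma_k&=\E[v_k+A_k(u_k-v_k)-A_j(v_k)],\\
\epsilon_k&=\E[u_k+A_j(v_k-u_k)-A_j(v_k)],
\end{aligned}
\end{equation}
and let $\Rc^*$ be the union of these regions over all pairs of profiles. Note that $\alpha_k$, $\gamma_k$ and $\epsilon_k$ arise from $\beta_k$ by replacing both profiles, $A_j$, or $A_k$ by $\id$ inside $\Psi$.

\begin{thm}\label{thm:main}
For every FF-IC,
\[
\Rc^*-(\eta+\log 36e)\ \subseteq\ \Cc\ \subseteq\ \Rc^*+\log3 .
\]
The inner bound is achieved by a Han--Kobayashi scheme, and its capacity gap is at most $\eta+8.2$ bits per channel use.
\end{thm}
\begin{IEEEproof}
See subsection~\ref{sub:proof}. The gap is $\eta+\log108e$, and $\log108e<8.2$.
\end{IEEEproof}

Lemma~\ref{lem:eta} gives the following bounds. Each one concerns a single cross link and leaves the other three links arbitrary.

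\begin{cor}\label{cor:gaps}
The capacity gap is at most
\begin{enumerate}
\item $\log(1+\log(1+\min_k INR_k))+9.7$ for every fading law;
\item $\log(c_{JG}+1.6)+10.7$ if one cross link has logarithmic Jensen's gap at most $c_{JG}$, and $\log m$ more if it is a mixture of $m$ links of this kind or of zero gain;
\item $\log m+8.2$ if one cross link takes at most $m$ magnitudes. In particular it is at most $9.2$ for on/off interference and $8.2$ for the one-sided IC.
\end{enumerate}
\end{cor}

By part 1, $\Rc^*$ determines the generalized degrees of freedom region of every family of fading laws.

\begin{rem}
Part 2 is smaller than the gap $c_{JG}+1$ of \cite{SKD} once $c_{JG}\ge14$. For concentrated laws such as Rayleigh fading, the constants of \cite{SKD,TT} remain better.
\end{rem}

\subsection{Discussion}

The value $A_k(x)$ is the number of private bits of user $k$ that are visible through a link of level $x$. The scheme of \cite{ETW} corresponds to $A_k(x)=(x-v_j)^+$, which has a single threshold. A general profile may alternate between common and private levels many times.

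The function $\Psi$ is a minimum cut. The lowest $t$ levels of the output hold at most $t$ bits, and the levels above them hold at most the bits that were sent there. To approach this minimum, a transmitter hashes its private bits into its lower levels, so that bits which collide at the top can be separated further down. If $K$ cuts are tight at once, random hashing loses about $\log K$ bits. This is the origin of $\eta$.

When the levels are bounded integers, the profiles may be taken linear between integers. Optimizing over $\Rc^*$ is then a finite linear program.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

\begin{claim}\label{claim:ach}
Suppose $\eta=\eta(g_{12})$. For any profiles $A_1,A_2$ there are inputs such that, for every value of the gains,
\begin{equation}\label{eq:total}
I(X;Y_k|\mathcal U)\ge\Psi(\tilde A_k,\tilde A_j;u_k,v_k)-\log(9e/2)
\end{equation}
for each $\mathcal U\subseteq\{U_1,U_2\}$. Here $\tilde A_l=A_l$ if $U_l\in\mathcal U$, and $\tilde A_l=\id$ otherwise. Moreover $\lambda_1\le\E A_2(v_1)+3$ and $\lambda_2\le\E A_1(v_2)+\eta+\log6$.
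\end{claim}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

Thus each term of \eqref{eq:HK} falls short of its counterpart in \eqref{eq:terms} by at most $\log36e$ for $k=1$, and by at most $\eta+\log27e$ for $k=2$. The case $\eta=\eta(g_{21})$ is symmetric. This proves the inner bound.

For the outer bound, fix a code of length $n$ and put $I_k=\frac1nI(X_1^n,X_2^n;Y_k^n)$. The \emph{tail} of a level $\xi\ge0$ of finite mean is the function $p(\ell)=\Prb(\xi>\ell)$. We write $\ip ap=\int_0^\infty a(\ell)p(\ell)\,d\ell$, so that $\E A(\xi)=\ip{A'}p$. An \emph{observation of $x$ at level $\ell$} is $\sqrt{2^\ell-1}\,x+N$ with fresh noise $N\sim\mathcal{CN}(0,1)$. Let $O_k^n$ consist of observations of the symbols of $X_k^n$ at known i.i.d.\ levels with tail $p$, and define
\[
F_k(p)=\tfrac1nI(X_k^n;O_k^n).
\]
Let $p_k$ be the tail of $v_j$, the level at which user $k$ interferes. By Fano's inequality and the chain rule,
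\begin{equation}\label{eq:fano}
R_k\le I_k-F_j(p_j)+\varepsilon,
\end{equation}
where $\varepsilon\to0$ along a reliable sequence of codes. The next two lemmas are proved in Appendix~\ref{app:outer}.

\begin{lem}\label{lem:tangent}
The function $F_k$ is nondecreasing. For each tail $p$ there is a function $a_k^p:[0,\infty)\to[0,1]$ such that $p\le q$ implies $a_k^p\ge a_k^q$, and
\[
F_k(q)-F_k(p)\le\ip{a_k^p}{q-p}\qquad\text{whenever $q\ge p$ or $q\le p$.}
\]
\end{lem}

\begin{lem}\label{lem:genie}
Let $T\ge0$ have finite mean and be jointly distributed with the gains at Rx$k$. If $q$ and $r$ are the tails of $(u_k-T)^+$ and $(v_k-T)^+$, then
\[
I_k\le\E T+F_k(q)+F_j(r)+\log3 .
\]
\end{lem}

Define
\[
S_k(T)=\E[T+A_k(u_k-T)+A_j(v_k-T)-A_j(v_k)].
\]
Then $\alpha_k=S_k(\max(u_k,v_k))$, $\gamma_k=S_k(v_k)$ and $\epsilon_k=S_k(u_k)$. Also $\beta_k$ is the minimum of $S_k(T)$ over all $T$ with $0\le T\le\min(u_k,v_k)$. Let $\hat S_k(T)$ be obtained from $S_k(T)$ by replacing each $\E A_l(\xi)$ by the value of $F_l$ at the tail of $\xi^+$. Put $\tilde R_k=R_k-\log3-\varepsilon$. By \eqref{eq:fano} and Lemma~\ref{lem:genie},
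\begin{equation}\label{eq:hat}
\tilde R_k\le\hat S_k(T)\quad\text{for every }T.
\end{equation}

\begin{claim}\label{claim:conv}
There are profiles with $(\tilde R_1,\tilde R_2)\in\Rc(A_1,A_2)$.
\end{claim}
\begin{IEEEproof}
Pairs of profiles form a convex set that is compact under locally uniform convergence. In \eqref{eq:poly}, replace $\beta_k$ by $S_k(T)$ for each admissible $T$. This gives a family of continuous affine constraints on $(A_1,A_2)$. By compactness and separation, it suffices to show that every finite convex combination of these constraints has a solution.

Fix such a combination. Its $\beta_k$ terms merge into one term $S_k(T_k)$ with a randomized $T_k\le\min(u_k,v_k)$. Let $w^\alpha_k,w^\beta_k,w^\gamma_k,w^\epsilon_k$ be the total weights of the four kinds of terms. Every inequality in \eqref{eq:poly}, and hence the combination, satisfies
\[
w_k^\beta+w_k^\gamma=w_j^\alpha+w_j^\gamma=:w_k .
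\]
By \eqref{eq:hat}, the combination holds with $\hat S$ in place of $S$. In that inequality the terms involving $F=F_k$ are
\begin{equation}\label{eq:userk}
w_k^\beta F(q')+w_k^\gamma F(q'')-w_kF(p)+w_j^\beta[F(r')-F(p)]+w_j^\epsilon[F(r'')-F(p)].
\end{equation}
Here $p=p_k$, and $q',q'',r',r''$ are the tails of $u_k-T_k$, $(u_k-v_k)^+$, $v_j-T_j$ and $(v_j-u_j)^+$. Thus $q''\le q'$ and $r',r''\le p$.

Let $q=(w_k^\beta q'+w_k^\gamma q'')/w_k$, with $q=0$ if $w_k=0$. If $w_k>0$ then $q''\le q\le q'$, so Lemma~\ref{lem:tangent} at $q$ bounds the first two terms by $w_kF(q)$. Next,
\[
F(q)\le F(\max(p,q))\le F(p)+\ip{a_k^p}{(q-p)^+}.
\]
Put $d=w_j^\beta(p-r')+w_j^\epsilon(p-r'')\ge0$. Lemma~\ref{lem:tangent} at $p$ now bounds \eqref{eq:userk} by
\[
\ip{a_k^p}{w_k(q-p)^+-d}\le\ip{a_k^p\mathbf 1_{\{q>p\}}}{w_k(q-p)-d}.
\]
Choose the profile with $A_k'=a_k^p\mathbf 1_{\{q>p\}}$. The right side is exactly \eqref{eq:userk} with $F(\cdot)$ replaced by $\ip{A_k'}{\cdot}$. Doing this for both users solves the combination.
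\end{IEEEproof}

Since $\Rc^*$ is closed by compactness, letting $\varepsilon\to0$ proves the outer bound.

\subsection{An auxiliary result: capacity of the binary fading IC}

The binary fading IC \cite{Vahid} is $Y_k=g_{kk}X_k\oplus g_{jk}X_j$, with inputs and gains in $\{0,1\}$ and the same channel knowledge as above. Put $u_k=g_{kk}$ and $v_k=g_{jk}$.

\begin{thm}\label{thm:binary}
The capacity region of the binary fading IC is the union of $\Rc(A_1,A_2)$ over $A_k(x)=a_kx^+$ with $a_1,a_2\in[0,1]$. Suppose the links are independent, with direct links on with probability $p_d>0$ and cross links on with probability $p_c\in[p_d/(1+p_d),p_d]$. Then the sum capacity is
\[
p_d+p_c-m+\frac{d(m-d)}{2m-d},\qquad m=p_dp_c,\quad d=p_d-p_c .
\]
\end{thm}
\begin{IEEEproof}
Let an observation at level $1$ reveal the symbol, and one at level $0$ erase it. Lemma~\ref{lem:tangent} holds by the same proof, with $a_k^p$ equal on $[0,1)$ to the average entropy of a symbol given the other observations. Lemma~\ref{lem:genie} holds for $T\in\{0,1\}$ without the term $\log3$, because the observations determine $Y_k$ when $T=0$. Claim~\ref{claim:conv}, applied to linear profiles, gives the converse.

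For achievability, take uniform inputs and a time-sharing variable $Q$ uniform on $[0,1]$. Let $U_1$ be constant when $Q<a_1$ and $U_2$ be constant when $Q>1-a_2$, and let $U_k=X_k$ otherwise. Since $\Psi(A_1,A_2;1,1)=\min(1,a_1+a_2)$, the terms \eqref{eq:HK} equal \eqref{eq:terms} in every state.

For the sum capacity, concavity and symmetry allow $a_1=a_2=a$. Then $R_1+R_2$ is at most both $p_d+p_c-m+da$ and $2p_c-2(m-d)a$. As $0\le d\le m$, the minimum is largest at $a=(m-d)/(2m-d)$. This gives the stated value, which is achievable by \cite[Theorem 1]{Vahid}.
\end{IEEEproof}

\section{Optimality of the order of the gap}\label{sec:lower}

One would like to remove $\eta$ from Theorem~\ref{thm:main}. We show that this cannot be done, either for $\Rc^*$ or for any description of the same kind.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every sufficiently large integer $K$, there is an FF-IC with independent links and $1\le|g|^2\le2^{80K^6}$ that has the following property. Multiply $g_{21}$ by an independent factor $\theta$, which is i.i.d.\ over time, uniform on the disk $|\theta-\frac32|\le\frac12$, and known at Rx$1$. The resulting capacity region $\Cc_\theta$ satisfies
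\[
\max_{\Cc_\theta}\,(2R_1+R_2)\le\max_{\Cc}\,(2R_1+R_2)-c\log K .
\]
\end{thm}
\begin{IEEEproof}
See subsection~\ref{sub:lower}.
\end{IEEEproof}

Call a rule that assigns a region to each FF-IC \emph{stable} if multiplying the gains by factors of modulus in $[1,2]$ moves the region by at most an absolute constant. The region $\Rc^*$ is stable. So is the region of \cite{SKD}, and so is any region built from boundedly many terms $\E\log(1+\sum\lambda|g|^2)$ with fixed $\lambda\ge0$.

\begin{cor}
No stable rule approximates the capacity region of all FF-ICs within a universal constant. The best worst-case error of a stable rule has order $\eta$, order $\log c_{JG}$, and order $\log\log INR$, as the respective parameter grows.
\end{cor}
\begin{IEEEproof}
A stable rule errs by $\Omega(\log K)$ on one of the two channels of Theorem~\ref{thm:lower}. On both channels all three parameters are $O(\log K)$. Theorem~\ref{thm:main} and Corollary~\ref{cor:gaps} give the matching upper bounds.
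\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sub:lower}

We choose fading laws that force both users to place private bits on the same $K$ intervals of levels. In one fading state the two signals must then fill the output with almost no overlap. This is possible when the gains are powers of two, but not when their ratio is perturbed.

\emph{Profiles.} For $0\le m\le K$ let $\ell_m=20K^2(Km^2+m)$. The differences $\ell_m-\ell_i$ with $i<m$ are distinct multiples of $20K^2$. Indeed, $(m-i)(K(m+i)+1)$ determines $m-i$ modulo $K$, and then $m+i$. Put
\[
L=\ell_K,\qquad D=KL,\qquad \ell_m'=\tfrac12(\ell_m+\ell_{m+1}),\qquad\Omega=\bigcup_{m<K}[\ell_m,\ell'_m).
\]
Let $A_1'$ be the indicator of $(D+\Omega)\cup[D+L,\infty)$. Let $A_2'$ be the indicator of $[0,2L)\cup(2L+\Omega)\cup[4L,\infty)$.

\emph{Links at Rx$1$.} From now on $u_k,v_k$ denote independent even integers, and the gains are $g_{kk}=2^{u_k/2}$ and $g_{jk}=2^{v_k/2}$. Let $\pi_-$ put mass $\frac12$ on $0$ and mass $\frac1{2K}$ on each of $\ell_1,\dots,\ell_K$. Let $\pi_+$ be the point mass at $L$, and let $\bar\pi=\frac12(\pi_-+\pi_+)$.

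Take $u_1$ uniform on $\{0,D+2L\}$. With probability $\frac18$ each, let $v_1$ equal
\[
4L,\qquad 2L+x\ \text{ with }x\sim\bar\pi,\qquad 2L-\ell_m'\ \text{ with $m$ uniform on }\{0,\dots,K-1\},
\]
and let $v_1=0$ otherwise. As before, $p_2$ is the tail of $v_1$. The state $(u_1,v_1)=(D+2L,4L)$ is called \emph{critical}, and it has probability $\frac1{16}$.

For a law $\pi$ on $\{\ell_0,\dots,\ell_K\}$, let $T^\pi=2L-x$ with $x\sim\pi$ in the critical state, and $T^\pi=\min(u_1,v_1)$ otherwise. Let $q^\pi$ and $r^\pi$ be the tails of $u_1-T^\pi$ and $v_1-T^\pi$.

\emph{Links at Rx$2$.} Let $v_2$ have the tail
\[
p_1=q^{\bar\pi}-c_1,\qquad c_1=\tfrac1{32K}\mathbf 1_{D+\Omega}.
\]
This is nonincreasing, because $u_1-T^{\bar\pi}$ has an atom of mass $\frac1{16K}$ at each $D+\ell_m'$. Note that $v_2=0$ with probability $\frac12$, and $v_2\in[D-L,D+2L]$ otherwise.

Next consider
\[
w_0=2p_2-r^{\bar\pi}+\tfrac1{32K}\mathbf 1_{2L+\Omega}.
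\]
Here $r^{\bar\pi}$ is $\frac12p_2$ plus $\frac1{16}$ times the tail of $2L+x$, $x\sim\bar\pi$. So $w_0$ drops by at least $\frac18\bar\pi(\ell_m)-\frac1{32K}\ge0$ at $2L+\ell_m$, and it is nonincreasing elsewhere. It is the tail of a law with mass $\frac12$ at $0$, mass $\frac5{16}$ on $(0,4L)$, and mass $\frac3{16}$ at $4L$. Give $u_2$ twice this law on $(0,4L)$, mass $\frac3{16}$ at $2D$, and the remaining mass at $0$. Then the tail $w$ of $(u_2-v_2)^+$ equals $w_0$ on $[0,4L)$. All levels are at most $2D\le80K^6$.

Put $c_2=w+r^{\bar\pi}-2p_2$. It equals $\frac1{32K}\mathbf 1_{2L+\Omega}$ on $[0,4L)$. Each $c_k$ is nonnegative and vanishes where $A_k'=0$. Since $q^{\bar\pi}-q^{\pi_-}\ge\frac1{64}$ on $[D,D+L)$, we also have
\begin{equation}\label{eq:order}
q^{\pi_-}\le p_1\le q^{\pi_+},\qquad r^\pi\le p_2\le w .
\end{equation}

Define $\alpha_k,\gamma_k,\epsilon_k$ by \eqref{eq:terms}, and put $\beta_1=S_1(\min(u_1,v_1))$. In the critical state, $t+A_1(u_1-t)+A_2(v_1-t)=4L$ both at $t=4L$ and at each $t=2L-\ell_m$. Hence $\beta_1=S_1(T^{\bar\pi})$, and
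\[
\Gamma:=\alpha_1+\beta_1+\gamma_2=\E[\max(u_1,v_1)+T^{\bar\pi}+v_2]+\int c_1+\int c_2 .
\]
The theorem follows from the next two claims.

\begin{claim}\label{claim:good}
Some point of $\Cc$ has $2R_1+R_2\ge\Gamma-O(1)$.
\end{claim}
\begin{IEEEproof}
See Appendix~\ref{app:good}.
\end{IEEEproof}

\begin{claim}\label{claim:bad}
Every point of $\Cc_\theta$ has $2R_1+R_2\le\Gamma-\Omega(\log K)$.
\end{claim}
\begin{IEEEproof}
Appendix~\ref{app:bad} reduces this to the following lemma, which is proved in Appendix~\ref{app:proj}.
\end{IEEEproof}

We write $[y]$ for the integer part of $y$, taken in each real coordinate.

\begin{lem}\label{lem:proj}
Let $X=(X_1,X_2)\in[0,1)^4\subset\mathbb C^2$ and $V$ be jointly distributed and independent of $\theta$. Put $\Phi(\ell)=H([2^{\ell/2}X]\,|\,V)$. Suppose that $s\ge1$ and
\begin{align}
H\big([2^L(X_1+\theta X_2)]\,\big|\,V,\theta\big)&\ge2L-s,\label{eq:G1}\\
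\frac1K\sum_{m=1}^K\big(\Phi(\ell_m)-\ell_m\big)&\le s,\label{eq:G2}\\
\frac1K\sum_{m=0}^{K-1}\big(\ell_{m+1}-\ell_m-\Phi(\ell_m')+\Phi(\ell_m)\big)&\le s.\label{eq:G3}
\end{align}
Then $s\ge c\log K$ for large $K$, with $c>0$ absolute.
\end{lem}

\section{Conclusion}

We approximated the capacity region of the two-user FF-IC for every fading law, with a gap governed by the level entropy of one cross link. We also showed that this gap has the best possible order among stable descriptions. One question is not settled here. The Han--Kobayashi region with unrestricted inputs need not be stable, so Theorem~\ref{thm:lower} does not exclude that it lies within a universal constant of capacity. For that region we have only the upper bound $\eta+8.2$. The extension to channels with feedback also remains open.

\appendices

\section{Proof of achievability (Claim~\ref{claim:ach})}\label{app:ach}

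\emph{Tree inputs.} Fix levels $0=x_0<x_1<\cdots$ that tend to infinity or end at $\infty$. Fix also integers $0=M_0\le M_1\le\cdots$, where the value $\infty$ is allowed. The input is a sum of layers, and layer $i\ge0$ has the law $\mathcal{CN}(0,2^{-x_i}-2^{-x_{i+1}})$. Layer $i$ is read from a table of $2^{M_{i+1}}$ independent entries, addressed by the first $M_{i+1}$ terms of a sequence of fair bits. If $M_{i+1}=\infty$, the layer is drawn afresh instead. The auxiliary $U$ is the collection of all tables. The input has the law $\mathcal{CN}(0,1)$.

Revealing the first $M_i$ bits leaves an unknown part of power $2^{-x_i}$. So a link of level $v$ carries, given $U$, mutual information at most
\begin{equation}\label{eq:leak}
M_i+\log(1+2^{v-x_i})\qquad\text{for every }i .
\end{equation}
Draw two inputs independently given $U$. Let $J=x_i$ if layer $i$ is the first one that they do not share, and $J=\infty$ if they share all layers. Then $\Prb(J\ge x_i)=2^{-M_i}$. Given $J$, the difference of the two inputs is $\mathcal{CN}(0,2^{1-J})$.

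\emph{User 1.} Let $\omega(y)=\Prb(\lfloor v_2\rfloor=y)$. Take $x_i=i$ and
\[
M_i=\min_{y\ge i}\big\lceil A_1(y)-\log\omega(y)\big\rceil,\qquad i\ge1,
\]
where $y$ ranges over integers. Using \eqref{eq:leak} with $i=\lfloor v_2\rfloor$ gives $\lambda_2\le\E A_1(v_2)+\eta+\log6$.

Since $M_i\ge A_1(i)$, we have $\Prb(J_1\ge y)\le2^{-A_1(y)}$ for all $y\ge0$. If $i\ge1$ and $\Prb(J_1=i)>0$, then $M_i<M_{i+1}$. The minimum defining $M_i$ is then attained at $y=i$, so $\Prb(J_1=i)\le\omega(i)2^{-A_1(i)}$. The events $J_1=0$, $0<J_1<y$ and $J_1\ge y$ therefore contribute at most $1$ each to
\begin{equation}\label{eq:P1}
\E\,2^{A_1(\min(J_1,y))}\le3\qquad(y\ge0).
\end{equation}

\emph{User 2.} Take $x_i=\min\{x\ge0:x-A_2(x)=i\}$ and $M_i=\lceil A_2(x_i)\rceil$. If no such $x$ exists, put $x_i=M_i=\infty$ and stop. For $x_i\le v<x_{i+1}$, the bound \eqref{eq:leak} is at most $v-i+2\le A_2(v)+3$. This gives the bound on $\lambda_1$.

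Let $x_i<y\le x_{i+1}$. Then $\Prb(J_2\ge y)\le2^{-A_2(y)}$. For $i'\le i$,
\[
\Prb(J_2=x_{i'})\,2^{-(y-x_{i'})}\le2^{i'-y}\le2^{i'-i}\,2^{-A_2(y)}.
\]
Summing over $i'$ gives
\begin{equation}\label{eq:P2}
\E\,2^{-(y-J_2)^+}\le3\cdot2^{-A_2(y)},
\end{equation}
which is trivially true for $y\le0$ as well.

\emph{Proof of \eqref{eq:total}.} Fix the gains $g,g'$ from users $1,2$ to a receiver, with levels $b,b'$ and output $Y$. Draw two input pairs independently given $\mathcal U$. If $U_l\notin\mathcal U$, the two inputs of user $l$ are independent and we put $J_l=0$. Both \eqref{eq:P1} and \eqref{eq:P2} hold for $J=0$ and the profile $\id$.

Given $J_1,J_2$, the two noiseless outputs differ by $W\sim\mathcal{CN}(0,2\sigma^2)$, where $\sigma^2=|g|^22^{-J_1}+|g'|^22^{-J_2}$. Let $f$ be the density of $Y$ given $\mathcal U$. By Jensen's inequality,
\[
h(Y|\mathcal U)\ge-\log\E\!\int f^2=-\log\E\frac{e^{-|W|^2/2}}{2\pi}=\log2\pi-\log\E\frac1{1+\sigma^2}.
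\]
Put $t=(b-J_1)^+$. Then $1+\sigma^2\ge2^{\max(t,\,b'-J_2)}=2^{t+(b'-t-J_2)^+}$. Averaging over $J_2$ with \eqref{eq:P2}, and then over $J_1$ with \eqref{eq:P1}, gives
\[
\E\frac1{1+\sigma^2}\le3\,\E\,2^{-t-\tilde A_2(b'-t)}\le3\cdot2^{-\Psi}\,\E\,2^{\tilde A_1(b-t)}\le9\cdot2^{-\Psi},
\]
where $\Psi=\Psi(\tilde A_1,\tilde A_2;b,b')$. Subtracting the noise entropy $\log\pi e$ proves \eqref{eq:total}.

\section{Proof of the lemmas for the outer bound}\label{app:outer}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:tangent}]
Drop the index $k$. Let $P_i$ be the variance of the $i$th symbol. Let $f(\xi_1,\dots,\xi_n)$ be the mutual information when the levels are fixed. The I-MMSE relation \cite{GSV} states that, for a complex scalar channel, the derivative of mutual information in nats with respect to the SNR is the minimum mean square error. Applied conditionally on the other observations, it gives $\partial f/\partial\xi_i=2^{\xi_i}e_i$, where $e_i$ is the error for symbol $i$ given all observations. Define
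\begin{equation}\label{eq:a}
a^p(\ell)=\frac1n\sum_i2^\ell\,\E[e_i\,|\,\xi_i=\ell],
\end{equation}
where $\xi_i$ is set to $\ell$ and the other levels are i.i.d.\ with tail $p$.

Affine estimation gives $e_i\le P_i/(1+(2^\ell-1)P_i)$. This bound is concave and increasing in $P_i$, so its average over $i$ is at most $2^{-\ell}$. Hence $0\le a^p\le1$. Raising the other levels can only lower $e_i$, so $a^p$ is nonincreasing in $p$.

Differentiating along the mixture $p+s(q-p)$ gives
\[
F(q)-F(p)=\int_0^1\ip{a^{p+s(q-p)}}{q-p}\,ds .
\]
This is nonnegative if $q\ge p$. The integrand is at most $\ip{a^p}{q-p}$ both when $q\ge p$ and when $q\le p$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:genie}]
Draw $T$ independently at each time, jointly with the gains, and condition on these values. Give Rx$k$ observations $O_k^n$ and $O_j^n$ of the two inputs at levels $(u_k-T)^+$ and $(v_k-T)^+$. The inputs are independent and the channel is memoryless, so
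\begin{equation}\label{eq:iota}
I_k\le F_k(q)+F_j(r)+\E\iota,\qquad\iota=\frac1n\sum_iI(X(i);Y_k(i)\,|\,O_1^n,O_2^n).
\end{equation}
Here $\iota$ is a function of one value of the gains and of $T$, which is used at time $i$ in the $i$th summand. The other times are averaged over.

Subtract from $Y_k(i)$ the best affine estimates of its two signal terms based on the observations at time $i$. The two errors are uncorrelated. The Gaussian entropy bound and concavity in the powers give
\begin{equation}\label{eq:iotabound}
\iota\le\log\big(1+|g_{kk}|^22^{-(u_k-T)^+}+|g_{jk}|^22^{-(v_k-T)^+}\big)\le T+\log3 .
\end{equation}
\end{IEEEproof}

\section{Proof of Claim~\ref{claim:good}}\label{app:good}

In the remaining appendices we use a standard fact. Let $S$ be a random vector in $\mathbb C$ or $\mathbb C^2$, and let $N$ be independent noise, either standard Gaussian or uniform on the unit cube. For any side information $V$,
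\begin{equation}\label{eq:quant}
I(S;S+N|V)=H([S]\,|\,V)+O(1),
\end{equation}
because $H([S]\,|\,S+N)$ and $I(S;S+N\,|\,[S])$ are bounded. The entropy $H([S]\,|\,V)$ changes by $O(1)$ if $S$ is perturbed by a bounded amount or scaled by a factor in $[\frac14,4]$.

\emph{Inputs.} Let $X_k=(U_k+\tilde X_k)/4$, with $U_k$ uniform on the unit square and independent of $\tilde X_k$. The real and imaginary parts of $\tilde X_k$ are independent binary expansions in $[0,1)$. Their $i$th digits are attached to the levels $[2i-2,2i)$. A digit is a fresh fair bit where $A_k'=1$. In $\tilde X_2$, the digits on $2L+[\ell_m',\ell_{m+1})$ repeat those on $2L+[\ell_m,\ell_m')$. All other digits are zero.

Thus $H([2^{y/2}\tilde X_k])=A_k(y)$ for even $y$, and $\lambda_k=\E A_j(v_k)+O(1)$.

\emph{The terms $\alpha,\gamma,\epsilon$.} Each $X_l$ has a bounded density. So when the other input is known, a link of level $y$ carries at least $y-O(1)$ bits. This gives $\alpha_k-O(1)$ in \eqref{eq:HK}.

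Given $U_k$, the output $Y_k$ determines the digits of $\tilde X_k$ on $[0,u_k-v_k)$ up to $O(1)$ bits. After these are revealed, $Y_k$ still carries at least $I(X_j;Y_k|X_k)\ge v_k-O(1)$ bits. This gives $\gamma_k-O(1)$. Exchanging the two inputs gives $\epsilon_k-O(1)$.

\emph{The term $\beta_1$.} By \eqref{eq:quant}, we must bound from below the entropy of $[2^{u_1/2}\tilde X_1]+[2^{v_1/2}\tilde X_2]$. For $u_1=0$ it is $A_2(v_1)$, as required. For $u_1>0$ we exhibit $v_1+A_1(u_1-v_1)$ fresh bits that the sum determines once all other fresh bits are fixed.
\begin{itemize}
\item If $v_1\le2L$, take all visible digits of user 2, and the fresh digits of user 1 on $[0,u_1-v_1)$. They occupy disjoint positions in the sum.
\item If $v_1=2L+x$ with $0\le x\le L$, take the first $2L$ levels of user 2 and the last $x$ visible levels of user 1. These positions are again disjoint.
\item In the critical state, take all $4L$ visible fresh bits and read the sum from its least significant digit upward. The lowest $L$ levels contain only user 1. Each repeated block reveals a block of user 2, and the block above it then reveals that of user 1. The top $2L$ levels contain only user 2. Carries are always known from the digits already read.
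\end{itemize}
This gives $\beta_1-O(1)$.

\emph{The term $\beta_2$.} Since $I(X;Y_2|U_1,U_2)\ge I(X_2;Y_2|X_1,U_2)$, we obtain at least $\beta_2-O(1)$, where now $\beta_2:=\E[A_2(u_2)-A_1(v_2)]$.

\emph{The rate pair.} It remains to check that $R_1=\epsilon_1$ and $R_2=\Gamma-2\epsilon_1$ satisfy \eqref{eq:poly}. In units of $D/32$, and up to errors $O(L)=o(D)$,
\[
\alpha_1=\epsilon_1=16,\quad\beta_1=\gamma_1=0,\quad\alpha_2=\gamma_2=25,\quad\beta_2=\epsilon_2=12,\quad R_2=9 .
\]
So the constraints with right sides $\epsilon_2$, $\alpha_1+\beta_2$ and $\alpha_2+\beta_2+\gamma_1$ hold with room to spare. Those with right sides $\epsilon_1$ and $\Gamma$ hold with equality.

The constraint with right side $\gamma_1+\gamma_2$ reads $\alpha_1+\beta_1\le\gamma_1+\epsilon_1$, which is an equality in every state. The one with right side $\alpha_2+\beta_1$ reads $\alpha_1-\epsilon_1\le\alpha_2-\gamma_2$. This is $\frac12\ip{1-A_2'}{p_2}\le\ip{1-A_2'}w$, which follows from \eqref{eq:order}.

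\section{Proof of Claim~\ref{claim:bad}}\label{app:bad}

Take a long reliable code for the perturbed channel, and put $s=\max(1,\Gamma-2R_1-R_2)$. The true levels are at least $u_k$ and $v_k$, so \eqref{eq:fano} remains valid. Lemma~\ref{lem:genie} and \eqref{eq:iotabound} hold for $u_k,v_k$ with $\log6$ in place of $\log3$, since $|\theta|\le2$. Define
\[
G(\pi)=\E T^\pi+F_1(q^\pi)+F_2(r^\pi)+\log6\ \ge\ I_1,\qquad\sigma=G(\pi_-)-I_1\ge0 .
\]
By \eqref{eq:fano},
\[
2R_1+R_2\le2I_1+I_2-2F_2(p_2)-F_1(p_1)+O(1).
\]
Bound one copy of $I_1$ by $\E\max(u_1,v_1)+\log6$, and the other by $\frac12(G(\pi_-)-\sigma+G(\pi_+))$. Bound $I_2$ by $\E v_2+F_2(w)+\log6$. By \eqref{eq:order}, Lemma~\ref{lem:tangent} at $p_1$ and $p_2$ applies to every resulting term. This gives
\[
2R_1+R_2\le\Gamma-\frac\sigma2-\sum_k\ip{1-a_k^{p_k}}{c_k}+O(1).
\]
Hence $\sigma$ and the two inner products are $O(s)$. For $0\le x\le L$ put
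\[
a(x)=a_1^{q^{\pi_-}}(D+x)+a_2^{r^{\pi_-}}(2L+x).
\]
We draw three consequences.

First, \eqref{eq:order} and the monotonicity of $a_k^p$ in $p$ give
\begin{equation}\label{eq:H3}
\int_\Omega(2-a)=O(Ks).
\end{equation}

Second, let $\pi_0$ be the point mass at $0$. Then $q^{\pi_0}\le q^{\pi_-}$ and $r^{\pi_0}\le r^{\pi_-}$. Lemma~\ref{lem:tangent} at the latter tails gives
\begin{equation}\label{eq:H2}
\frac1{32K}\sum_{m=1}^K\Big(\int_0^{\ell_m}a-\ell_m\Big)\le G(\pi_-)-G(\pi_0)\le\sigma .
\end{equation}

Third, \eqref{eq:iota} with $T=T^{\pi_-}$ gives $\E[T+\log6-\iota]\le\sigma$, and the integrand is nonnegative. Consider the event that the state is critical and $T=2L$, which has probability $\frac1{32}$. The mean of $\iota$ on this event is at least $2L-32\sigma$.

We now pass to a single letter. Choose a time $i$ uniformly and put $X'=(2^{D/2}X_1(i),2^LX_2(i))$. Let $V'$ consist of
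\begin{itemize}
\item the index $i$;
\item the observations at all other times, at the levels given by $T^{\pi_-}$, together with these levels;
\item observations of $X_1(i)$ and $X_2(i)$ at levels $D$ and $2L$.
\end{itemize}
The pair $(X',V')$ is independent of the factor $\theta$ at time $i$. On the above event $Y_1(i)=2^L(X_1'+\theta X_2')+Z_1(i)$. So the third consequence and \eqref{eq:quant} give
\begin{equation}\label{eq:H1}
H\big([2^L(X_1'+\theta X_2')]\,\big|\,V',\theta\big)\ge2L-O(s).
\end{equation}

The two components of $X'$ are independent given $V'$. Raising the levels at time $i$ by $x$ amounts to adding independent observations of these components at level $x$. Therefore \eqref{eq:a} gives
\begin{equation}\label{eq:Phi}
\int_0^xa=I\big(X';\sqrt{2^x-1}\,X'+N\,\big|\,V'\big)=H\big([2^{x/2}X']\,\big|\,V'\big)+O(1)
\end{equation}
for even $x$. For $x=0$ the last step uses $\E|X'-\E[X'|V']|^2\le2$, which implies $H([X']\,|\,V')=O(1)$.

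Finally put $X=X'-[X']$ and $V=(V',[X'])$. This changes the entropies in \eqref{eq:H1} and \eqref{eq:Phi} by $O(1)$. Then \eqref{eq:H1}, \eqref{eq:H2} and \eqref{eq:H3} are the hypotheses of Lemma~\ref{lem:proj} with $O(s)$ in place of $s$. Hence $s=\Omega(\log K)$.

\section{Proof of Lemma~\ref{lem:proj}}\label{app:proj}

We may assume $s\le\log K$. Below, $c$ and $C$ are positive absolute constants, and $\Lambda=2^{C_1s}$ for a large absolute constant $C_1$. Thus $\Lambda$ is at most polynomial in $K$. Let $\mu$ be the law of $X$ given $V$. Let $\rho$ be the law of $Y=X_1+\theta X_2$ given $(V,\theta)$. Put $\delta_m=2^{-\ell_m/2}$.

We will show that $\rho$ has a detectable bump near $Y$ at many of the scales $\delta_m$. This is incompatible with \eqref{eq:G1} unless $\Lambda$ is large.

\emph{Step 1: masses near $X$.} For even $\ell$, let $Q_\ell$ be the dyadic cube of side $2^{-\ell/2}$ that contains $X$. Put $N(\ell)=-\log\mu(Q_\ell)$, so that $\E N(\ell)=\Phi(\ell)$. Summing over cubes and counting the overlaps of their neighborhoods gives
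\begin{equation}\label{eq:doubling}
\E\big[\mu(B(X,r))/\mu(Q_\ell)\big]\le C\max(1,r^42^{2\ell}).
\end{equation}
The same argument applies to $\rho$ in the plane. Define
\[
\xi_m=N(\ell_m)-\ell_m,\qquad\zeta_m=\ell_{m+1}-\ell_m-N(\ell_m')+N(\ell_m).
\]
Counting subcubes gives $\E2^{-\zeta_m}\le1$, so the negative part of $\zeta_m$ has bounded mean.

For $\xi_m$, let $\varphi_m$ be $\delta_m^{-2}$ times the $\rho$-mass of the dyadic square of side $\delta_m$ that contains $Y$. By \eqref{eq:G1}, $\E\log\varphi_m\le s$. As $Y$ is bounded, $\E[1/\varphi_m]\le C$. Hence $\E\log^+\varphi_m\le s+C$. Since $\mu(Q_{\ell_m})\le\rho(B(Y,5\delta_m))$, the planar form of \eqref{eq:doubling} bounds the mean of the negative part of $\xi_m$ by $s+C$. Together with \eqref{eq:G2} and \eqref{eq:G3}, this gives
\begin{equation}\label{eq:abs}
\sum_m\E|\xi_m|+\sum_m\E|\zeta_m|\le CKs,\qquad N(\ell_m')=\ell_{m+1}+\xi_m-\zeta_m .
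\end{equation}

We claim that, with probability at least $0.9$, the pair $(V,X)$ satisfies both of the following.
\begin{itemize}
\item[(a)] For all $m$ in a set $\mathcal M\subseteq\{1,\dots,K\}$ of size at least $K/2$,
\[
\mu(Q_{\ell_m})\ge\delta_m^2/\Lambda,\qquad\mu\big(B(X,2^{-\ell_{m-1}'/2})\big)\le\Lambda\delta_m^2 .
\]
\item[(b)] For each even $\lambda\in[0,L]$ at distance at least $K^2$ from all $\ell_i$,
\[
\mu(B(X,2^{-\lambda/2}))\le2^{-\lambda-K^2/2}.
\]
\end{itemize}
Statement (a) follows from \eqref{eq:doubling}, \eqref{eq:abs} and Markov's inequality.

For (b), \eqref{eq:abs} shows that with probability $1-o(1)$ we have $N(\ell_m')\ge\ell_{m+1}-K^2/4$ for all $m$. By \eqref{eq:doubling} and a union bound, with probability $1-o(1)$ we also have
\[
\mu(B(X,2^{-\lambda/2}))\le2^{K^2/4+2(\ell_m'-\lambda)^+}\mu(Q_{\ell_m'})
\]
for all $m$ and all even $\lambda\in[\ell_m,\ell_{m+1}]$. Now use the identity
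\[
2(\ell_m'-\lambda)^+-\ell_{m+1}=-\lambda-\min(\lambda-\ell_m,\ell_{m+1}-\lambda).
\]

\emph{Step 2: the projection is flat.} Fix a smooth probability density $\kappa$ on $\mathbb C$ that is supported in $|y|\le10$ and positive on $|y|\le7$. Put $\tau=C_2\Lambda$ for a large absolute constant $C_2$, and
\[
\psi(y)=\kappa(y)-\tau^{-2}\kappa(y/\tau).
\]
Then $\int\psi=0$. Let $Y'=Y+z$, where $z$ is independent and uniform on the square $[0,2^{-L})^2$. Define
\[
W_m=\delta_m^{-2}\int\psi\big((Y'-y)/\delta_m\big)\,d\rho(y).
\]

We use two classical weak-type inequalities for a probability measure $\rho$ on the plane \cite[Theorems 2.1.6 and 6.1.2]{Grafakos}. They extend from densities to measures by mollification. The first says that the set of $y$ with $\sup_r\rho(B(y,r))/r^2>\Lambda$ has area at most $C/\Lambda$. The second applies when $\int\psi=0$ and $|\psi|+|\nabla\psi|\le b(1+|y|)^{-3}$. It says that the $\ell^2$ norm of the convolutions of $\rho$ with the dyadic dilates $\delta^{-2}\psi(\cdot/\delta)$ exceeds $b\Lambda$ on a set of area at most $C/\Lambda$. Here we may take $b=C\tau$.

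By \eqref{eq:G1} and \eqref{eq:quant}, $h(Y'|V,\theta)\ge-s-C$. Since $Y'$ is bounded, a set $E$ of area at most $C/\Lambda$, which may depend on $(V,\theta)$, satisfies
\[
h(Y'|V,\theta)\le C-\Prb(Y'\in E)\log(\Lambda/C).
\]
For large $C_1$ this forces $\Prb(Y'\in E)\le0.1$. Using Cauchy--Schwarz, we conclude that with probability at least $0.9$,
\begin{itemize}
\item[(c)] $\rho(B(Y',r))\le\Lambda r^2$ for all $r>0$, and $\sum_{m=1}^K|W_m|\le C\Lambda^2\sqrt K$.
\end{itemize}
We can therefore fix $(V,X,z)$ so that (a) and (b) hold, and so that the set $\Theta_0$ of values of $\theta$ satisfying (c) has probability at least $0.8$.

\emph{Step 3: the bumps.} For $m\in\mathcal M$, writing $d=X-x$,
\[
W_m(\theta)=\delta_m^{-2}\int\psi\big((d_1+\theta d_2+z)/\delta_m\big)\,d\mu(x).
\]
We split the integral according to $\lambda=-2\log|d|\ge-2$.

Call $x$ \emph{near} if $\lambda\ge\ell_{m-1}'$. The near points include $Q_{\ell_m}$, where the argument of $\psi$ has modulus at most $7$. By (a), the near points contribute at least
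\[
c/\Lambda-C\Lambda/\tau^2\ge c/(2\Lambda)
\]
for every $\theta$ in the support, once $C_2$ is large.

For all other points $|d|\ge2^{K^2}\delta_m$. Their integrand vanishes on $|\theta|\le2$ unless $|d_2|\ge|d|/4$, so we keep only those with $|d_2|\ge|d|/4$. As a function of $\theta\in\mathbb C$, the integrand is then a function $\psi_\Delta$ supported on a disk $\Delta$ of radius $r_\Delta=10\tau\delta_m/|d_2|\le1$. It satisfies
\[
\int\psi_\Delta=0,\qquad|\psi_\Delta|\le C,\qquad|\nabla\psi_\Delta|\le C\tau/r_\Delta .
\]

Consider first the points whose $\lambda$ is more than $2K^2$ from every $\ell_i$. By (b), their contribution has mean absolute value over $\theta$ at most
\[
C\tau^2\int|d|^{-2}d\mu\le C\tau^2L\,2^{-K^2/2}.
\]
Summed over $m$, this is $o(1)$.

The remaining points have $|\lambda-\ell_i|\le2K^2$ for some $i<m$. For them,
\[
\big|\log r_\Delta-\log(10\tau)+\tfrac12(\ell_m-\ell_i)\big|\le K^2+2 .
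\]
The differences $\ell_m-\ell_i$ are distinct multiples of $20K^2$. Hence disks that belong to different values of $m$ have radii differing by a factor of at least $2^{K^2}$.

Discard the disks that do not meet $\Theta_0$; this changes nothing on $\Theta_0$. Let $\nu_m$ be the restriction of $\delta_m^{-2}\mu$ to the points that are left, and put $f_m=\int\psi_\Delta\,d\nu_m$. We claim that, for every $\theta\in\mathbb C$,
\begin{equation}\label{eq:stop}
\nu_m\{\theta\in2\Delta\}\le\Xi:=(80\tau)^2\Lambda .
\end{equation}
Among the disks with $\theta\in2\Delta$, choose one whose radius is at most twice the infimum, and choose a point $\theta^*\in\Theta_0$ in it. Then $\theta^*\in8\Delta$ for all these disks. This means $|d_1+\theta^*d_2+z|\le80\tau\delta_m$, so (c) at $\theta^*$ gives \eqref{eq:stop}.

All the disks lie in $|\theta|\le4$. Hence \eqref{eq:stop} gives
\[
\int f_m^2\le C\Xi^2,\qquad\int\operatorname{area}(\Delta)\,d\nu_m\le C\Xi .
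\]
Suppose $r_\Delta\le2^{-K^2}r_{\Delta'}$. Since $\psi_\Delta$ has mean zero,
\[
\Big|\int\psi_\Delta\psi_{\Delta'}\Big|\le C\tau2^{-K^2}\operatorname{area}(\Delta)\,\mathbf 1\{\text{the center of $\Delta$ lies in }2\Delta'\}.
\]
Integrating with \eqref{eq:stop} gives $|\int f_mf_{m'}|\le C\tau2^{-K^2}\Xi^2$ for $m\ne m'$. Therefore
\[
\int\Big(\sum_{m\in\mathcal M}f_m\Big)^2\le CK\Xi^2 .
\]

By Markov's inequality there is a $\theta\in\Theta_0$ at which the points that are not near contribute at most $C\Xi\sqrt K+1$ in absolute value to $\sum_{m\in\mathcal M}W_m$. At this $\theta$, (c) and $\Xi\le C\Lambda^3$ give
\[
cK/\Lambda-C\Lambda^3\sqrt K-1\le\sum_{m\in\mathcal M}W_m\le C\Lambda^2\sqrt K .
\]
Hence $\Lambda^4\ge c\sqrt K$, and so $s\ge c\log K$.

\end{document}
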